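\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bmu}{\boldsymbol{\mu}}
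\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\fl}{\mathrm{fppf}}
\def\H{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[The $\Gm$-cohomology of $\M_{1,1}$]{The $\Gm$-cohomology of $\M_{1,1}$ in all degrees and over every base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine $\H^{n}(\M_{1,1,S},\Gm)$ for every $n$ and every scheme $S$, in terms of the cohomology of $\A^{1}_{S}$ and of an explicit complex of sheaves on $S$. This complex has period $4$ if $2$ or $3$ is invertible, and period exactly $24$ over $\Z$. We list all the groups over algebraically closed fields, over finite fields, and over $\Z$.
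\end{abstract}
\maketitle

\section{Introduction}

Write $\M=\M_{1,1}$ for the moduli stack of elliptic curves over $\Z$, and $\M_{S}$ for its base change to a scheme $S$. The group $\H^{1}(\M_{S},\Gm)$ was computed by Mumford \cite{Mu} over fields of characteristic prime to $6$, and by Fulton and Olsson \cite{FO} when $S$ is reduced or $2$ is invertible on $S$. In degree $2$, Antieau and Meier \cite{AM} proved that the Brauer group vanishes over $\Z$ and over algebraically closed fields of characteristic different from $2$. Shin \cite[1.1, 1.2]{Sh} found that it is $\Z/2$ over an algebraically closed field of characteristic $2$, and computed it over finite fields of characteristic $2$. Di Lorenzo and Pirisi \cite{DP} have since treated all fields, and Achenjang \cite{Ac}, extending work of Meier \cite{Me}, has treated all regular Noetherian $\Z[1/2]$-schemes. In higher degrees the results we know of are those of Poma \cite{Po} and Bishop \cite{Bi} on tame stacky curves over an algebraically closed field $k$; the stack $\M_{k}$ is tame only if $\chr k\ne2,3$.

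Here we remove the restrictions on both the degree and the base. Set
\[ \NH^{n}(S,\mu_{2}):=\H^{n}_{\fl}(\A^{1}_{S},\mu_{2})/\H^{n}_{\fl}(S,\mu_{2}). \]
Over $\Z[1/3]$, let $\mc E$ be the sheaf of $\Z/2$-valued functions on the two primitive cube roots of unity. It is an extension $0\to\Z/2\to\mc E\to\Z/2\to0$. For even $n$ we thus have maps $\Z/n\to\mc E\to\mu_{n}$, through the subsheaf $\Z/2$ and through the quotient $\Z/2$ (with $1\mapsto-1$) respectively.

\begin{theorem}\label{main}
Let $\mc K=\mc K_{2}\oplus\mc K_{3}$ be the complex of Definition \ref{defK}. For every scheme $S$ and every $n\ge0$ there is an isomorphism, natural in $S$,
\[ \H^{n}(\M_{S},\Gm)\simeq\H^{n}(\A^{1}_{S},\Gm)\oplus\bigoplus_{i\ge0}\NH^{n-2i-1}(S,\mu_{2})\oplus\H^{n}(S,\mc K), \]
in which the first summand is embedded by the $j$-invariant.
\begin{enumerate}[\upshape(1)]
\item If $2$ is invertible on $S$, then the middle sum vanishes and
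\[ \H^{n}(S,\mc K)\simeq\bigoplus_{m\ge0}\big(\H^{n-4m-1}(S,\Z/12)\oplus\H_{\fl}^{n-4m-3}(S,\mu_{12})\big). \]
\item If $3$ is invertible on $S$, then, placing $\Z/24$ in degree $1$,
\[ \H^{n}(S,\mc K)\simeq\bigoplus_{m\ge0}\H_{\fl}^{n-4m}\big(S,[\Z/24\to\mc E\to\mu_{24}]\big). \]
\end{enumerate}
\end{theorem}

The definition of $\mc K$ makes no reference to elliptic curves. It is glued from the complexes in (1) and (2) by an explicit isomorphism, made from the Kummer classes of $-1,2,3$ and the cyclotomic character. The theorems of \cite{Sh} are the case $n=2$ of the following consequence.

\begin{corollary}\label{fields}
Let $k$ be an algebraically closed or finite field, and let $n\ge1$. The group $\H^{n}(\M_{k},\Gm)$ depends only on $n$ modulo $4$, as follows.
\[ \begin{array}{l|cccc}
k & n\equiv1 & n\equiv2 & n\equiv3 & n\equiv0\\ \hline
k=\overline k,\ \chr k\ne2 & \Z/12 & 0 & \mu_{12}(k) & 0\\
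k=\overline k,\ \chr k=2 & \Z/12 & \Z/2 & \Z/3 & 0\\
k\text{ finite},\ \chr k\ne2 & \Z/12 & \Z/12 & \mu_{12}(k) & k^{\times}/(k^{\times})^{12}\\
k=\F_{2^{r}},\ r\text{ even} & \Z/12 & \Z/12\oplus\Z/2 & \Z/6 & \Z/3\\
k=\F_{2^{r}},\ r\text{ odd} & \Z/12 & \Z/24 & \Z/2 & 0
\end{array} \]
\end{corollary}

Over $\Z$ the groups in degrees $0,1,2$ are $\Z/2$, $\Z/12$ and $0$, by \cite{FO} and \cite{AM}. We compute all the others.

\begin{theorem}\label{integers}
We have $\H^{3}(\M,\Gm)\simeq(\Q/\Z)^{\oplus\N}$. For $m\ge1$, set $e_{m}:=\gcd(12,2m)$. Then
\begin{align*}
\H^{4m}(\M,\Gm)&\simeq(\Z/2)^{\oplus\N}, & \H^{4m+1}(\M,\Gm)&\simeq\Z/e_{m}\oplus(\Z/2)^{\oplus(2m-1)},\\
\H^{4m+2}(\M,\Gm)&\simeq\Z/e_{m}\oplus(\Z/2)^{\oplus\N}, & \H^{4m+3}(\M,\Gm)&\simeq(\Z/2)^{\oplus2m}.
\end{align*}
\end{theorem}

One might hope for a single $4$-periodic formula like (1) and (2), valid over every base. There is none, and the true period is $24$.

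\begin{theorem}\label{period}
Let $d\ge1$. There is an isomorphism $\mc K\simeq\bigoplus_{r\ge0}(\tau_{\le d}\mc K)[-dr]$ over $\Z$ if and only if $24$ divides $d$.
\end{theorem}

The paper is organized as follows.

Section \ref{secK} fixes conventions and defines $\mc K$. Section \ref{secprel} contains some general lemmas, in particular on the $\Gm$-cohomology of a punctured line over an arbitrary base.

We then study the $p$-primary part of the cohomology for $p\in\{2,3\}$, writing $\ell$ for the other prime. In Section \ref{secp} we invert $p$ and compare $\M$ with the classifying stack of $\mu_{4}$ or $\mu_{3}$. In Section \ref{secl} we invert $\ell$ and descend along the level $\ell$ cover. This descent is the method of \cite{AM} for $\ell=2$ and of \cite{Sh} for $\ell=3$. We carry it out on the level of complexes, and combine it with the classical periodicity of the cohomology of $\SL_{2}(\F_{\ell})$.

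In Section \ref{secglue} we determine how the two descriptions are glued, which proves Theorem \ref{main}. The gluing is read off from the ramification of the $\ell$-torsion of one elliptic curve with supersingular reduction at $\ell$. Section \ref{secex} proves the remaining statements, using the cohomology of $\A^{1}_{\Z}$ computed in Appendix \ref{app}.

\section{The complex $\mc K$}\label{secK}

\begin{pg}[Conventions]
Complexes are objects of the bounded below derived category of abelian sheaves on a big \'etale site. For a Deligne--Mumford stack $f\colon X\to B$ of finite presentation we put $\bG(X):=\mathbf Rf_{*}\Gm$, so that $\H^{n}(S,\bG(X))=\H^{n}(X_{S},\Gm)$ for every $B$-scheme $S$. The cohomology of each of our complexes commutes with filtered colimits of rings, so isomorphisms may be tested on Noetherian strictly henselian local rings. Our infinite direct sums have finitely many terms below any given degree, so they commute with cohomology.

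We write $\bmu_{n}$ for the complex $\Gm\xrightarrow{n}\Gm$ in degrees $0,1$. Its \'etale cohomology is the fppf cohomology of $\mu_{n}$, and it is isomorphic to $\mu_{n}$ where $n$ is invertible. The Kummer class of a unit $a$ is denoted $(a)$. A cohomology class and the morphism given by cup product with it have the same name. The zero section splits $\bG(\A^{1})=\Gm\oplus\mc N$, and we set
\[ \mc W:=\bigoplus_{i\ge1}\mc N\otimes^{\mathbf L}\Z/2\,[-2i],\qquad\text{so that}\qquad\H^{n}(S,\mc W)=\bigoplus_{i\ge0}\NH^{n-2i-1}(S,\mu_{2}). \]
\end{pg}

\begin{pg}[Two periodic complexes]
Outside the appendix, $\{p,\ell\}=\{2,3\}$, $w:=\ell+1$ and $q:=\ell^{2}-1$. Thus
\[ (p,\ell,w,q)=(2,3,4,8)\quad\text{or}\quad(3,2,3,3). \]
Note that $(\Z/w)^{\times}=\{\pm1\}$. Every unit of $\Z/q$ has square $1$, so over $\Z[1/p]$ we may identify the even Tate twists of $\Z/q$ with $\Z/q$, and likewise for $\Z/w$. Over $\Z[1/p]$, set
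\[ \mc A_{p}:=\bigoplus_{i\ge0}A_{i}[-2i-1],\qquad A_{i}:=(\Z/w)(-i)=\begin{cases}\Z/w&i\text{ even,}\\ \mu_{w}&i\text{ odd.}\end{cases} \]
Over $\Z[1/\ell]$, set $\mc B_{p}:=\bigoplus_{m\ge0}\mc P_{p}[-4m]$, where
\[ \mc P_{2}:=[\Z/8\to\mc E\to\Gm\xrightarrow{8}\Gm],\qquad\mc P_{3}:=[\Z/3\to0\to\Gm\xrightarrow{3}\Gm] \]
are placed in degrees $1,\dots,4$.
\end{pg}

\begin{pg}[The gluing data]\label{data}
We work over $\Z[1/6]$, where the last two terms of $\mc P_{p}$ may be replaced by $\mu_{q}$. The class $(-\ell)\in\H^{1}(\Z[1/6],\mu_{q})$ defines an extension of $\Z/q$-modules
\[ 0\to\Z/q\to\mc T\to\mu_{q}\to0. \]
For $m\in\Z$, let $\beta_{m}\colon\Z/q\to\Z/w[1]$ be the boundary map of
\[ 0\to\Z/w\to(\Z/qw)(-2m)\to\Z/q\to0. \]
Splicing these sequences gives a complex $[(\Z/qw)(-2m)\to\mc T\to\mu_{q}]$ in degrees $1,2,3$, isomorphic to $\Z/w[-1]$. Its subcomplex $[w(\Z/qw)(-2m)\to w\mc T\to\mu_{q}]$ is $\mc P_{p}$, because $w\mc T\simeq\mc E$ if $p=2$ and $w\mc T=0$ if $p=3$. The inclusion is a morphism
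\[ \rho_{m}\colon\mc P_{p}\to\Z/w[-1] \]
which is an isomorphism on $\mc H^{1}$ and restricts to $\pm\beta_{m}\circ(-\ell)$ on $\mu_{q}[-3]$. We also have the projection $\pr\colon\mc P_{p}\to\mu_{w}[-3]$ onto the other nonzero cohomology sheaf.

Let $\varphi\in\H^{1}(\Z[1/p],\Z/w)$ be the character $(\chi_{\mathrm{cyc}}^{2}-1)/q$, where $\chi_{\mathrm{cyc}}$ is the $p$-adic cyclotomic character, and set
\[ b:=\varphi\cup(\ell)\in\H^{2}(\Z[1/6],\mu_{w}). \]
The character $\varphi$ takes the value $1$ on the Frobenius at $\ell$. Hence the Brauer class of $b$ has invariant $\pm1/w$ at $\ell$. It has invariant $0$ at infinity, and therefore $\mp1/w$ at $p$.
\end{pg}

\begin{definition}\label{defK}
Let $g\colon\mc B_{p}\to\mc A_{p}$ be the isomorphism over $\Z[1/6]$ given on the $m$th summand by
\begin{equation}\label{eqg}
(mb\circ\rho_{m},\ \rho_{m},\ \pr)\colon\ \mc P_{p}[-4m]\to A_{2m-1}[1-4m]\oplus A_{2m}[-1-4m]\oplus A_{2m+1}[-3-4m],
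\end{equation}
the first component being absent for $m=0$. We define $\mc K_{p}$ by gluing $\mc B_{p}$ on $\Spec\Z[1/\ell]$ to $\mc A_{p}$ on $\Spec\Z[1/p]$ along $g$.
\end{definition}

For a cover by two open sets the glued complex exists and is unique up to isomorphism. Its isomorphism class is unchanged if $g$ is composed with automorphisms of $\mc B_{p}$ over $\Z[1/\ell]$ or of $\mc A_{p}$ over $\Z[1/p]$. Its cohomology on any scheme $S$ lies in the Mayer--Vietoris sequence
\[ \dotsb\to\H^{n}(S,\mc K_{p})\to\H^{n}(S[\tfrac1\ell],\mc B_{p})\oplus\H^{n}(S[\tfrac1p],\mc A_{p})\xrightarrow{(g,-1)}\H^{n}(S[\tfrac16],\mc A_{p})\to\dotsb. \]
We have $\mc K=\mc A_{2}\oplus\mc B_{3}$ over $\Z[1/2]$ and $\mc K=\mc B_{2}\oplus\mc A_{3}$ over $\Z[1/3]$. This gives the two formulas for $\H^{n}(S,\mc K)$ in Theorem \ref{main}.

\section{Preliminary observations}\label{secprel}

\begin{pg}\label{obs}
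For a complex $\mc F$, let $\mc F\{p\}$ be the fiber of $\mc F\to\mc F\otimes\Z[1/p]$. If $\mc F$ has torsion cohomology sheaves, this is its $p$-primary part. A morphism is a \emph{$p$-equivalence} if $p$ acts invertibly on its cone. Equivalently, it becomes an isomorphism after applying $\{p\}$, or after applying $\otimes^{\mathbf L}\Z/p$. We will use three facts.
\begin{enumerate}[(a)]
\item Let $X$ be separated, with stabilizers of order dividing $N$, and suppose that $X\to X'$ is a coarse moduli space after every Noetherian base change. Then the cone of $\bG(X')\to\bG(X)$ vanishes after tensoring with $\Z[1/N]$, since the stalks of the higher direct images are cohomology groups of the stabilizers. This applies with $N=24$ to the $j$-invariant $\pi\colon\M\to\A^{1}$, by \cite[4.4]{FO}. The same conclusion holds with $N=2$ for a $\Z/2$-gerbe.
\item The complex $\mc N\{p\}$ vanishes over $\Z[1/p]$, by homotopy invariance \cite[VI.4.20]{Mi}. In particular $\mc W$ vanishes over $\Z[1/2]$.
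\item If a complex $\mc F$ over $\Z$ vanishes over $\Z[1/p]$, then every morphism to or from $\mc F$ over $\Z[1/\ell]$ extends uniquely over $\Z$. This follows from the Mayer--Vietoris sequence for $\Ext$.
\end{enumerate}
\end{pg}

\begin{lemma}\label{norm}
The morphism $\Gm\to\bG(\M)$ has a retraction over $\Z$.
\end{lemma}
\begin{proof}
An elliptic curve over a finite free $\Z$-algebra of rank $r$ gives, by pullback followed by the norm, a morphism $\bG(\M)\to\Gm$ which is multiplication by $r$ on $\Gm$. It suffices to find such curves for $r=2$ and $r=3$. The curve $y^{2}+a_{1}xy+a_{3}y=x^{3}$ has discriminant $a_{3}^{3}(a_{1}^{3}-27a_{3})$. For $(a_{1},a_{3})=(1,a)$ over $\Z[a]/(a^{2}-27a+1)$, which is Tate's example over $\Q(\sqrt{29})$, this is the unit $-a^{5}$. For $(a_{1},a_{3})=(a,1)$ over $\Z[a]/(a^{3}-28)$ it is $1$.
\end{proof}

For a section $d$ of $\PP^{1}$ over some base, let $\mc L_{d}$ be the cone of $\bG(\PP^{1})\to\bG(\PP^{1}\setminus d)$. Up to a shift this is cohomology with supports in $d$, so by excision it depends only on an \'etale neighborhood of $d$. A local equation of $d$ defines a morphism $\Z\to\mc L_{d}$. Any isomorphism $\PP^{1}\setminus d\simeq\A^{1}$ defines a summand $\mc N_{d}\simeq\mc N$ of $\bG(\PP^{1}\setminus d)$.

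\begin{lemma}\label{line}
\textup{(1)} The morphism $\Z\oplus\mc N_{d}\to\mc L_{d}$ is a $p$-equivalence.

\textup{(2)} Let $Y\subset\PP^{1}$ be the complement of disjoint sections $d_{0}=\infty,d_{1},\dots,d_{r}$, and let $z$ be the coordinate. Let $\mc U\subset\mc H^{0}(\bG(Y))$ be generated by $\Gm$ and the functions $z-d_{i}$ for $i\ge1$. Then $\mc U\oplus\bigoplus_{i\ge0}\mc N_{d_{i}}\to\bG(Y)$ is a $p$-equivalence.
\end{lemma}
\begin{proof}
Let $R$ be a strictly henselian local ring. Then $\Pic\PP^{1}_{R}=\Z$, and $\H^{2}(\PP^{1}_{R},\Gm)$ is torsion free, by Gabber's theorem that $\PP^{1}_{R}$ and $R$ have the same cohomological Brauer group \cite[II, Theorem 2]{Ga}. We claim that $\H^{n}(\PP^{1}_{R},\bmu_{p})=0$ for $n\ge3$. The cohomology sheaves of $\bmu_{p}$ on the small \'etale site of $\PP^{1}_{R}$ are killed by $p$, so by proper base change we may restrict them to the closed fiber. If $p$ is invertible in $R$, they lie in degree $0$, and the fiber has cohomological dimension $2$. Otherwise they lie in degrees $0,1$, and the fiber has $p$-cohomological dimension at most $1$ \cite[X, 5.2]{SGA4}. This proves the claim.

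It follows that $p$ acts invertibly on $\H^{n}(\PP^{1}_{R},\Gm)$ for $n\ge2$. In the triangle $\mc N_{d}\to\mc L_{d}\to(\tau_{\ge1}\bG(\PP^{1}))[1]$, the generator of $\Z$ maps to a generator of $\Pic\PP^{1}$. So $\Z$ maps to the third term by a $p$-equivalence, which proves (1).

For (2), use the triangle $\bG(\A^{1})\to\bG(Y)\to\bigoplus_{i\ge1}\mc L_{d_{i}}$. Its first term is $\Gm\oplus\mc N_{d_{0}}$. For $i\ge1$, the summand $\Z\cdot(z-d_{i})\oplus\mc N_{d_{i}}$ maps to $\mc L_{d_{i}}$ by a $p$-equivalence, and to the other $\mc L_{d_{k}}$ by zero.
\end{proof}

\section{The case $p$ is invertible}\label{secp}

\begin{pg}
In this section the base is $\Z[1/p]$. Let $E$ be the elliptic curve $y^{2}=x^{3}-x$ if $p=2$, and $y^{2}+y=x^{3}$ if $p=3$. The usual faithful action of $\mu_{w}$ on $E$ defines a morphism
\[ e\colon\rB\mu_{w}\to\M_{\Z[1/p]}. \]
Let $u\in\H^{1}(\rB\mu_{w},\mu_{w})$ be the class of the universal torsor. Let $c\in\H^{2}(\rB\mu_{w},\mu_{p^{r}})$, for any $r$, be the first Chern class of the associated line bundle.
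\end{pg}

\begin{proposition}\label{tame}
The morphisms $uc^{i}\colon A_{i}[-2i-1]\to\mu_{w}\subset\Gm$ on $\rB\mu_{w}$ induce an isomorphism $\Gm\oplus\mc A_{p}\simeq\bG(\rB\mu_{w})$. The pullback $e^{*}\colon\bG(\M)\to\bG(\rB\mu_{w})$ is a $p$-equivalence.
\end{proposition}
\begin{proof}
If $R$ is strictly henselian, then $R^{\times}$ is $w$-divisible. So $\H^{n}(\mu_{w},R^{\times})$ vanishes for even $n>0$, and for $n=2i+1$ it is cyclic of order $w$ with generator $uc^{i}$. This gives the first assertion.

For the second we must show that $e^{*}$ is an isomorphism on the higher direct images of $\mu_{p}$. For $N\in\{3,4\}$ we have $\M_{\Z[1/N]}=[Y(N)/\GL_{2}(\Z/N)]$, where $Y(N)$ is the complement of a finite \'etale divisor in a smooth proper curve \cite[Ch.~10]{KM}. By relative purity and smooth and proper base change, the higher direct images of $\mu_{p}$ from $Y(N)$ are finite locally constant and commute with base change. The Hochschild--Serre spectral sequence gives the same for $\M$, and it is clear for $\rB\mu_{w}$. It is therefore enough to work over $\mathbb C$. There $e^{*}$ is restriction from $\SL_{2}(\Z)=\Z/4*_{\Z/2}\Z/6$ to $\Z/w$. This is an isomorphism on mod $p$ cohomology by the Mayer--Vietoris sequence of the amalgam.
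\end{proof}

\begin{lemma}\label{bock}
\textup{(1)} For $m\in\Z$, the difference $\beta_{m}-\beta_{0}$ is reduction modulo $w$ followed by $\pm m\varphi$.

\textup{(2)} For $m\ge0$, the morphism $c^{2m+1}\colon\Z/q[-4m-2]\to\mu_{q}\subset\Gm$ on $\rB\mu_{w}$ equals $\pm uc^{2m}\circ\beta_{m}$.
\end{lemma}
\begin{proof}
Part (1) holds because $\chi_{\mathrm{cyc}}^{-2m}\equiv1-mq\varphi\pmod{qw}$. For (2) we work with sheaves of $\Z/qw$-modules. Applying $\mathbf R\mc Hom(-,\mu_{qw})$ to the sequence defining $\beta_{0}$ gives $1\to\mu_{q}\to\mu_{qw}\to\mu_{w}\to1$, whose boundary map sends $u$ to $\pm c$. Hence $u\circ\beta_{0}=\pm c$ as morphisms $\Z/q[-2]\to\mu_{qw}$. Now tensor this equality with $c^{2m}\colon(\Z/qw)(-2m)[-4m]\to\Z/qw$.
\end{proof}

\section{The case $\ell$ is invertible}\label{secl}

\begin{pg}[The Hesse and Legendre presentations]\label{pres}
Set $G:=\GL_{2}(\F_{\ell})$ and $H:=\SL_{2}(\F_{\ell})$. The quotient $G/H$ is the Galois group of $B':=\Spec\Z[1/\ell,\zeta_{\ell}]$ over $B:=\Spec\Z[1/\ell]$. Let $Y\subset\PP^{1}_{B'}$ be the complement of the $w$ disjoint sections given by $z=\infty$ and $z^{\ell}=1$, which we call cusps.

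For $\ell=3$, the Hesse curve $x_{0}^{3}+x_{1}^{3}+x_{2}^{3}=3zx_{0}x_{1}x_{2}$ identifies $Y$ with $Y(3)$, so that $\M_{B}=[Y/G]$. The matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ send $(z,\zeta_{3})$ to $(z,\zeta_{3}^{2})$, $(\zeta_{3}z,\zeta_{3})$, $(\frac{z+2}{z-1},\zeta_{3})$ respectively; see \cite[5.1 and Appendix A]{Sh}. For $\ell=2$, put $z=2\lambda-1$, where $\lambda$ is the Legendre parameter. Then $\M_{B}\to[Y/G]$ is a $\Z/2$-gerbe \cite{AM}, and induces a $3$-equivalence on $\bG$. In both cases the resulting map $\M_{B}\to\rB G$ classifies the $\ell$-torsion of the universal curve.

The group $H$ permutes the cusps transitively. Let $G_{\infty}$ and $H_{\infty}$ be the stabilizers of $\infty$. Then $H_{\infty}=Z\times\mu_{\ell}$, where $\mu_{\ell}$ scales $z$, and $Z=\{\pm1\}\subset G$ is a direct factor of $G_{\infty}$ acting trivially. For $\ell=2$ the group $Z$ is trivial. With $t:=z^{\ell}$ we have
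\[ j=\frac{27t(t+8)^{3}}{(t-1)^{3}}\quad(\ell=3),\qquad j=\frac{64(t+3)^{3}}{(t-1)^{2}}\quad(\ell=2). \]
Thus the $t$-line near $t=\infty$ is an \'etale neighborhood of $j=\infty$.

For a $G$-equivariant complex on $B'$, we write $\RG(H,-)$ for the direct image along $[B'/G]\to B$, whose stalks are given by the cohomology of $H$. We define $\RG(H_{\infty},-)$ similarly. The sheaf $\mc U$ of Lemma \ref{line} is an equivariant extension
\begin{equation}\label{eqU}
1\to\Gm\to\mc U\to I\to0,\qquad I:=\ker(\Z[G/G_{\infty}]\to\Z).
\end{equation}
Since $I^{H}=0$, we have $\mc H^{0}\RG(H,\mc U)=\Gm$.
\end{pg}

\begin{proposition}\label{cusp}
Over $\Z[1/\ell]$ there is a $p$-equivalence
\[ \RG(H,\mc U)\oplus\mc N\oplus\mc W\{p\}\to\bG(\M), \]
whose first component is induced by $\mc U\to\bG(Y)$ and whose second component is $\pi^{*}$.
\end{proposition}
\begin{proof}
For $x\in\{z,t,j\}$, let $\mc N^{x}$ and $\mc L^{x}$ be the complexes $\mc N_{\infty}$ and $\mc L_{\infty}$ of the $x$-line. Since $G_{\infty}$ fixes $z=0$, the morphism $\mc N^{z}\to\bG(Y)$ is $G_{\infty}$-equivariant. By Lemma \ref{line}(2) we obtain an equivariant $p$-equivalence $\mc U\oplus\operatorname{Ind}_{G_{\infty}}^{G}\mc N^{z}\to\bG(Y)$. By Shapiro's lemma it gives a $p$-equivalence
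\[ \RG(H,\mc U)\oplus\RG(H_{\infty},\mc N^{z})\to\bG([Y/G]). \]
By \ref{obs}(a), the morphism $\RG(Z,\mc N^{t})\to\RG(H_{\infty},\mc N^{z})$ is a $p$-equivalence. Moreover $\RG(Z,\mc N^{t})=\mc N^{t}\oplus\mc W\{p\}$. For $p=3$ this is trivial, and for $p=2$ it follows from the periodic resolution, which gives the total complex of $\mc N\xrightarrow{0}\mc N\xrightarrow{2}\mc N\xrightarrow{0}\dotsb$.

It remains to replace $\mc N^{t}$ by $\pi^{*}\mc N^{j}$. Fix a strictly henselian local ring over $B'$, and let $h(\mc F)$ be the total cohomology of $\mc F\otimes^{\mathbf L}\Z/p$ on it. Set $V^{x}:=h(\mc L^{x})/h(\Z)$, so that $h(\mc N^{x})\simeq V^{x}$ by Lemma \ref{line}(1). Restriction to $Y$ followed by $\bG(Y)\to\mc L^{z}$ defines a map
\[ \partial\colon h(\bG([Y/G]))\to(V^{z})^{\mu_{\ell}}=V^{t}. \]
It kills $h(\RG(H,\mc U))$, because $\mc U\to\mc L^{z}$ factors through $\Z$. On $h(\RG(H_{\infty},\mc N^{z}))$ it is restriction to the trivial subgroup, because the translates of $\mc N^{z}$ to the other cusps map to zero in $\mc L^{z}$. Hence $\ker\partial=h(\RG(H,\mc U))\oplus h(\mc W\{p\})$. Finally, $\partial\circ\pi^{*}$ on $h(\mc N^{j})$ is the pullback $V^{j}\to V^{t}$, which is an isomorphism by excision. So $\pi^{*}$ identifies $h(\mc N^{j})$ with a complement of $\ker\partial$.
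\end{proof}

\begin{corollary}\label{split}
Over $\Z$ there is a decomposition $\bG(\M)\simeq\bG(\A^{1})\oplus\mc W\oplus\mc C_{2}\oplus\mc C_{3}$, with first summand embedded by $\pi^{*}$, such that the inclusion $s\colon\mc C_{p}\to\bG(\M)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item Over $\Z[1/p]$, the composite $\mc C_{p}\xrightarrow{e^{*}s}\bG(\rB\mu_{w})\to\mc A_{p}$ is an isomorphism.
\item Over $\Z[1/\ell]$, the morphism $s$ factors through $\RG(H,\mc U)$, and identifies $\mc C_{p}$ with the $p$-primary part of $\tau_{\ge1}\RG(H,\mc U)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \ref{obs}(b),(c), the morphism $\mc W\to\bG(\M)$ of Proposition \ref{cusp} for $p=2$ extends over $\Z$. Consider $\Phi\colon\Gm\oplus\mc N\oplus\mc W\to\bG(\M)$. By \ref{obs}(a), its cone is the sum of its $2$-primary and $3$-primary parts $\mc C_{2}$ and $\mc C_{3}$.

Proposition \ref{cusp} gives, over $\Z[1/\ell]$, a retraction of $\bG(\M)\{p\}$ onto $(\mc N\oplus\mc W)\{p\}$ with kernel $\RG(H,\mc U)\{p\}$. By \ref{obs}(b),(c), it extends to a retraction over $\Z$ which vanishes on $\Gm\{p\}$. Together with Lemma \ref{norm}, this shows that $\Phi\{p\}$ is split injective. Let $s$ be the section of $\bG(\M)\{p\}\to\mc C_{p}$ killed by both retractions, followed by the map to $\bG(\M)$. Then (2) holds by construction, and (1) follows from Proposition \ref{tame}.
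\end{proof}

\begin{pg}[The periodicity class]
The group $H$ is $\SL_{2}(\F_{3})$ or $S_{3}$, and has periodic cohomology of period $4$. For $n>0$, the $p$-primary part of $\H^{n}(H,\Z)$ is $\Z/q$ if $4\mid n$ and zero otherwise. There is a class $\kappa\in\H^{4}(G,\Z)$, killed by $q$, which restricts to a generator of the $p$-primary part of $\H^{4}(H,\Z)$. This is clear if $G=H$. For $p=2$, take the $2$-primary part of $c_{2}$ of a faithful two-dimensional complex representation of $G$. It restricts to a generator because $H$ acts freely on the unit sphere. It is killed by $8$ because the Hochschild--Serre spectral sequence of the split extension $G=H\rtimes\Z/2$ gives $\H^{4}(G,\Z)_{(2)}\simeq\Z/2\oplus\Z/8$.

By \cite[VI.9]{Br}, cup product with $\kappa$ is an isomorphism $\H^{n}(H,M)_{(p)}\to\H^{n+4}(H,M)_{(p)}$ for every module $M$ and every $n\ge1$, and $\kappa$ generates $\H^{4}(H',\Z)$ for every $p$-subgroup $H'\subset H$. Fix $\tilde\kappa\in\H^{3}(G,\Z/q)$ with integral Bockstein $\kappa$. Cup product with $\tilde\kappa$, followed by $\bmu_{q}\to\Gm\subset\mc U$, defines a morphism $\tilde\kappa\colon\bmu_{q}[-3]\to\RG(H,\mc U)$.
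\end{pg}

\begin{proposition}\label{wild}
Over $\Z[1/\ell]$ there is an isomorphism $\sigma\colon\mc P_{p}\to\tau_{\le4}\mc C_{p}$ whose restriction to $\bmu_{q}[-3]$ is induced by $\tilde\kappa$. The composites
\[ \mc P_{p}[-4m]\xrightarrow{s\sigma}\RG(H,\mc U)[-4m]\xrightarrow{\kappa^{m}}\RG(H,\mc U)\to\mc C_{p} \]
define an isomorphism $\mc B_{p}\simeq\mc C_{p}$.
\end{proposition}
\begin{proof}
The second assertion follows from the first by periodicity. For the first, we tensor all complexes with $\Z_{(p)}$. The sequence \eqref{eqU} gives a triangle
\[ \tau_{\ge1}\RG(H,\Gm)\to\mc C_{p}\to\RG(H,I). \]
We have $\RG(H,\Gm)=\RG(H,\Z)\otimes^{\mathbf L}\Gm$ and $\RG(H,\Z)=\Z\oplus\tau_{\ge1}\RG(H,\Z)$. The composite $\Z/q[-4]\xrightarrow{\tilde\kappa}\Z/q[-1]\to\Z$ identifies $\Z/q[-4]$ with $\tau_{[1,7]}\RG(H,\Z)$. Hence $\tilde\kappa$ identifies $\bmu_{q}[-3]=\Z/q\otimes^{\mathbf L}\Gm[-4]$ with $\tau_{[1,4]}\RG(H,\Gm)$.

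The complex $\RG(H,I)$ comes from a complex of $G/H$-modules, namely the fiber of $\cor\colon\RG(H_{\infty},\Z)\to\RG(H,\Z)$. In degree $0$ the corestriction is multiplication by $w$. If $p=3$, then $H_{\infty}$ has no higher cohomology. If $p=2$, then it has cohomology $\Z/2$ in positive even degrees and none in odd degrees, and $\cor$ is injective in degree $4$ since $\cor(\kappa|_{H_{\infty}})=4\kappa\ne0$. In both cases $\H^{3}(H,I)=\H^{4}(H,I)=0$. So $\tau_{\le4}\mc C_{p}$ is the fiber of a morphism
\[ \delta\colon L\to\bmu_{q}[-2],\qquad L:=\tau_{\le2}\RG(H,I), \]
which for degree reasons is determined by its effect on $\mc H^{2}$. If $p=3$, then $L=\Z/3[-1]$ and $\delta=0$, as required.

Let $p=2$. The group $G_{\infty}$ is the stabilizer of a line in $\F_{3}^{2}$. Its action on that line is a character $\alpha\in\H^{1}(G_{\infty},\Z/2)=\Ext^{2}_{G_{\infty}}(\Z/2,\Z)$, nontrivial on $Z$. It gives a decomposition $\tau_{\le3}\RG(H_{\infty},\Z)=\Z\oplus\Z/2[-2]$. Thus $L$ is the fiber of the composite $\Z/2[-2]\xrightarrow{\theta}\Z\to\Z/4$, where
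\[ \theta\in\Ext^{2}_{G/H}(\Z/2,\Z)=\H^{1}(G/H,\Z/2)=\H^{1}(G,\Z/2) \]
is the transfer of $\alpha$. An element of $G$ permutes the vectors $(1,0),(0,1),(1,1),(1,-1)$ up to signs, and the transfer is the product of these signs. For $\operatorname{diag}(1,-1)$ the product is $-1$. So $\theta$ is the unique nonzero class, which is represented by
\[ 0\to\Z\xrightarrow{2}\Z\to\F_{2}[G/H]\to\Z/2\to0. \]
Pushing out along $\Z\to\Z/4$ gives $L\simeq[\Z/8\to\mc E]$. Finally, $\mc H^{2}(\delta)\colon\Z/2\to\mu_{8}$ is given by an element of $\mu_{2}(\Z[1/3])=\{\pm1\}$. This element is $-1$, because $\mc H^{2}(\mc C_{2})$ vanishes over $\Q$ by Corollary \ref{split}(1). Hence the fiber of $\delta$ is $\mc P_{2}$.
\end{proof}

\section{The general case}\label{secglue}

The complex $\mc C_{p}$ is glued from $\mc B_{p}$ and $\mc A_{p}$ along the isomorphism
\[ g_{\M}\colon\mc B_{p}\simeq\mc C_{p}\simeq\mc A_{p} \]
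over $\Z[1/6]$ given by Proposition \ref{wild} and Corollary \ref{split}(1). We now compare $g_{\M}$ with $g$.

\begin{pg}[Invariants of a gluing]
Let $F$ be the unramified quadratic extension of $\Q_{\ell}$, and let $O$ be its ring of integers. For cohomology classes or morphisms defined over $F$, we write $x\equiv y$ if $x-y$ extends over $O$. For finite locally constant sheaves $M,M'$ of $p$-groups over $\Z[1/p]$, purity gives an exact sequence
\begin{equation}\label{eqres}
\Ext^{a}_{\Z[1/p]}(M,M')\to\Ext^{a}_{\Z[1/6]}(M,M')\xrightarrow{\res}\Ext^{a-1}_{\F_{\ell}}(M,M'(-1)).
\end{equation}
The last group vanishes for $a\ge4$. If $x\equiv0$, then $\res(x)$ vanishes over $\F_{\ell^{2}}$.

Put $M_{i}:=\Z/w$ for even $i$ and $M_{i}:=\mu_{q}$ for odd $i$, and let $\pr\colon M_{i}\to A_{i}$ be the natural surjection. The subcomplexes $\Z/w[-1]$ and $\mu_{q}[-3]$ of $\mc P_{p}$ give morphisms $\iota_{i}\colon M_{i}[-2i-1]\to\mc B_{p}$. For an isomorphism $\gamma\colon\mc B_{p}\to\mc A_{p}$ over $\Z[1/6]$ and $i\ge0$, let
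\[ \nu_{i}(\gamma)\in\Ext^{2}_{\Z[1/6]}(M_{i+1},A_{i}) \]
be the component of $\gamma\iota_{i+1}$ in the summand $A_{i}[-2i-1]$. By definition,
\begin{equation}\label{eqnu}
\nu_{2m}(g)=\pm\beta_{m}\circ(-\ell),\qquad\nu_{2m-1}(g)=mb.
\end{equation}
\end{pg}

\begin{lemma}\label{rigid}
Suppose that $\nu_{i}(\gamma')\equiv\pm\nu_{i}(\gamma)$ for all $i$, with signs which may depend on $i$. Then the complexes glued along $\gamma$ and $\gamma'$ are isomorphic.
\end{lemma}
\begin{proof}
Arbitrary sign changes of the $A_{i}$ are automorphisms of $\mc A_{p}$. Arbitrary sign changes of the $M_{i}$ are induced by automorphisms of $\mc B_{p}$ over $\Z[1/\ell]$, since $2\mc E=0$. Choosing signs inductively, we may assume that $\gamma$ and $\gamma'$ agree on cohomology sheaves and that $\nu_{i}(\gamma')\equiv\nu_{i}(\gamma)$. Then $\gamma'\gamma^{-1}$ is a triangular matrix with identities on the diagonal and entries in $\Ext^{2k}(A_{i+k},A_{i})$. It suffices to extend it over $\Z[1/p]$. The entries with $k\ge2$ extend by \eqref{eqres}. The entries $h_{i}\in\Ext^{2}(A_{i+1},A_{i})$ satisfy
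\[ h_{i}\circ\pr=\pm(\nu_{i}(\gamma')-\nu_{i}(\gamma))\equiv0. \]
Hence $\res(h_{i})\circ\pr$ lies in the kernel of restriction to $\F_{\ell^{2}}$, which is
\[ \H^{1}\big(\Gal(\F_{\ell^{2}}/\F_{\ell}),\Hom(M_{i+1},A_{i+1})\big)=\Hom(\Z/2,\Z/w). \]
If $p=3$, this group is zero and $\pr$ is the identity, so we are done.

Let $p=2$. Let $\eta\in\H^{2}(\Z[1/6],\mu_{4})$ be the class of the quaternion algebra ramified at $3$ and infinity. Its residue is the quadratic character, so $\res(\eta)\circ\pr$ generates the group above. For odd $i$ the map $\pr\colon M_{i+1}\to A_{i+1}$ is the identity. For even $i$ it is $\mu_{8}\to\mu_{4}$, and the kernel of composition with it on $\Ext^{1}_{\F_{3}}(\mu_{4},A_{i+1})$ is the image of $\Hom(\mu_{2},A_{i+1})$. This kernel is generated by the residue of
\[ \eta'\colon\mu_{4}\to\Z/2[1]\xrightarrow{\chi}\Z/2[2]\to\Z/4[2], \]
where the first arrow is the boundary map of $\mu_{8}$, and $\chi\in\H^{1}(\Z[1/3],\Z/2)$ is the class of $\Z[1/3,\zeta_{3}]$. Thus $\res(h_{i})$ is a combination of $\res(\eta)$ and, for even $i$, of $\res(\eta')$. It remains to see that automorphisms of $\mc B_{2}$ over $\Z[1/3]$ can add $\eta$ or $\eta'$ to any such collection of entries.

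For $\eta'$, add the endomorphism
\[ \mc P_{2}\to\Z/2[-2]\xrightarrow{\chi}\Z/2[-1]\to\Z/4[-1]\to\mc P_{2} \]
to the identity on the relevant summands; here the first arrow is given by $\mc E\to\Z/2$. For $\eta$, let $v\colon\Spec\Z[1/6]\to\Spec\Z[1/3]$ be the inclusion. Since $\eta$ vanishes over the henselization of $\Q$ at $2$, it lifts to $\H^{2}(\Z[1/3],v_{!}\mu_{4})$. Identifying $v^{*}\mc B_{2}$ with $\mc A_{2}$ by $\gamma$, we obtain an endomorphism
\[ \mc B_{2}\to v_{!}\mu_{4}[2]\otimes^{\mathbf L}\mc B_{2}=v_{!}(\mu_{4}[2]\otimes^{\mathbf L}\mc A_{2})\to v_{!}\mc A_{2}\to\mc B_{2}, \]
whose middle arrow is the product $\mu_{4}\otimes A_{i+1}\to A_{i}$ for the relevant $i$ and zero for the others. Again we add it to the identity. Both endomorphisms vanish on cohomology sheaves, so the sums are automorphisms.
\end{proof}

\begin{lemma}\label{ram}
For $m\ge0$ there is $\epsilon_{m}\in(\Z/q)^{\times}$ such that
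\[ e^{*}(\tilde\kappa\kappa^{m})\equiv\epsilon_{m}\,(\ell)\cup c^{2m+1}\quad\text{in }\H^{4m+3}(\rB\mu_{w,F},\Z/q). \]
For $m\ge1$ we have $e^{*}\kappa^{m}\equiv\pm mb\cup c^{2m-1}$ in $\H^{4m}(\rB\mu_{w,F},\Z/w)$.
\end{lemma}
\begin{proof}
The ring $O$ contains the $q$th roots of unity, and $E_{F}[\ell]$ is a line over $\Z[\zeta_{w}]/\ell=\F_{\ell^{2}}$. Let $C:=\F_{\ell^{2}}^{\times}\subset G$. This is a cyclic group of order $q$, with $C\cap H=\mu_{w}$. The Galois group of $F$ acts on $E[\ell]$ through a character $\psi$ with values in $C$. The map $\rB\mu_{w,F}\to\rB G$ is given by
\[ \mu_{w}\times\Gal(\overline F/F)\to C\subset G,\qquad(\zeta,\tau)\mapsto\zeta\psi(\tau). \]
The curve $E$ has supersingular reduction and $\ell$ is a uniformizer of $O$. So the nonzero $\ell$-torsion points, in the formal group, are the roots of an Eisenstein polynomial of degree $q$. Thus $\psi$ maps inertia onto $C$. Identify $C$, $\mu_{q}$ and $\Z/q$ over $O$. Then $\psi\in F^{\times}/(F^{\times})^{q}$ has valuation prime to $p$, and we have a factorization through a map $f\colon\rB\mu_{w,F}\to\rB\mu_{q,O}$.

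The class $\kappa$ generates $\H^{4}(\mu_{w},\Z)$, hence also $\H^{4}(C,\Z)$. So $\tilde\kappa\kappa^{m}$, whose Bockstein is $\kappa^{m+1}$, generates $\H^{4m+3}(C,\Z/q)$. Let $u_{q},c_{q}$ be the classes on $\rB\mu_{q,O}$ analogous to $u,c$. The ring $\H^{*}(\rB\mu_{q,O},\Z/q)$ is free over $\H^{*}(O,\Z/q)$ on the classes $c_{q}^{n}$ and $u_{q}c_{q}^{n}$, since these form a basis on a geometric fiber. As $\H^{a}(O,\Z/q)=0$ for $a\ge2$, we get
\[ \tilde\kappa\kappa^{m}=(\epsilon u_{q}+x)\,c_{q}^{2m+1}\quad\text{on }\rB\mu_{q,O}, \]
with $\epsilon$ a unit and $x\in\H^{1}(O,\Z/q)$. Now $f^{*}u_{q}\equiv\psi$, which is congruent to a unit multiple of $(\ell)$. Also $f^{*}c_{q}=\pm c$, because the tautological line bundle pulls back to a generator of $\Pic\rB\mu_{w,F}=\Z/w$. This proves the first assertion.

Modulo $w$ we have $\kappa^{m}=\pm\beta_{0}(\tilde\kappa\kappa^{m-1})$. The class $(\ell)\cup c^{2m-1}$ lifts to the coefficients $(\Z/qw)(2m)$, so it is killed by $\beta_{-m}$. By Lemma \ref{bock}(1), $\beta_{0}$ sends it to $\pm m\varphi\cup(\ell)\cup c^{2m-1}$. This proves the second assertion.
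\end{proof}

\begin{pg}[Proof of Theorem \ref{main}]
By Corollary \ref{split} we must show that $\mc C_{p}\simeq\mc K_{p}$. By Lemma \ref{rigid} it suffices to prove $\nu_{i}(g_{\M})\equiv\pm\nu_{i}(g)$ for all $i$. On the $m$th summand, $g_{\M}$ is the composite
\[ \mc P_{p}[-4m]\xrightarrow{e^{*}s\sigma}\bG(\rB\mu_{w})[-4m]\xrightarrow{e^{*}\kappa^{m}}\bG(\rB\mu_{w})\to\mc A_{p}. \]

First let $i=2m$. By Proposition \ref{wild}, the morphism $s\sigma\iota_{1}$ differs from $\tilde\kappa$ by a morphism $\mu_{q}[-3]\to\Gm$. The latter vanishes over $F$, since $\Ext^{3}_{F}(\mu_{q},\Gm)=\H^{3}(F,\Z/q)=0$. So over $F$ the morphism $g_{\M}\iota_{2m+1}$ is induced by $e^{*}(\tilde\kappa\kappa^{m})$. By Lemmas \ref{ram} and \ref{bock}(2), this is congruent to $\pm uc^{2m}\circ\beta_{m}\circ(\ell)$. Since $uc^{2m}$ is the inclusion of the summand $A_{2m}$, and $(-1)\equiv0$, we obtain $\nu_{2m}(g_{\M})\equiv\pm\beta_{m}\circ(-\ell)$.

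Now let $i=2m-1$. The morphism $\sigma\iota_{0}$ is, up to sign, the inclusion of $\mc H^{1}(\mc C_{p})[-1]\simeq\Z/w[-1]$. This inclusion and $e^{*}s$ are both defined over $\Z[1/p]$. Hence $e^{*}s\sigma\iota_{0}$ is given by a class $\pm u+u'$ with $u'\in\H^{1}(\Z[1/p],\mu_{w})$. By Lemma \ref{ram}, the morphism $g_{\M}\iota_{2m}$ is then induced over $F$ by
\[ (\pm u+u')\cup e^{*}\kappa^{m}\equiv\pm uc^{2m-1}\cup mb, \]
where we used that $u'\cup b$ lies in $\H^{3}(F,\mu_{w}^{\otimes2})=0$. So $\nu_{2m-1}(g_{\M})\equiv\pm mb$. Comparing with \eqref{eqnu} finishes the proof. \qed
\end{pg}

\section{The case of fields and of the integers}\label{secex}

\begin{pg}[Proof of Corollary \ref{fields}]
If $k$ is perfect, then $\H^{*}(k,\mc N)=0$ by Tsen's theorem \cite[III.2.22(d)]{Mi} and Galois descent. For the fields in question $\H^{n}(k,\Gm)=0$ for $n\ge1$, so $\H^{n}(\M_{k},\Gm)=\H^{n}(k,\mc K)$. Theorem \ref{main}(1) gives the rows with $\chr k\ne2$.

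Let $\chr k=2$. The $3$-primary part is given by $\mc A_{3}$. On the small \'etale site of $k$ the complex $\bmu_{8}$ is acyclic, so $\mc P_{2}=[\Z/8\to\mc E]$. If $\zeta_{3}\in k$, then $\mc E$ splits and $\mc P_{2}=\Z/4[-1]\oplus\Z/2[-2]$. Otherwise $k$ is finite and $\H^{a}(k,\mc E)=\H^{a}(k(\zeta_{3}),\Z/2)$. The map $\H^{a}(k,\Z/8)\to\H^{a}(k,\mc E)$ is then surjective for $a=0$ and zero for $a=1$. So $\mc P_{2}$ has cohomology $\Z/4,\Z/8,\Z/2$ in degrees $1,2,3$. \qed
\end{pg}

\begin{lemma}\label{edge}
We have $\mc K_{p}\simeq\bigoplus_{r\ge0}(\tau_{\le4p}\mc K_{p})[-4pr]$. The edge map
\[ \H^{4m+1}(\Z,\mc K_{p})\to\H^{0}(\Z,\mc H^{4m+1}(\mc K_{p}))=\Z/w \]
is surjective if and only if $p\mid m$.
\end{lemma}
\begin{proof}
The character $\varphi|_{F}$ is unramified and takes the value $2$ on Frobenius, so it is killed by $p$. By \eqref{eqnu} and Lemma \ref{bock}(1), the restrictions of $\nu_{2m}(g)$ and $\nu_{2m-1}(g)$ to $F$ depend only on $m$ modulo $p$, up to sign. By Lemma \ref{rigid}, we may therefore replace $m$ by its remainder modulo $p$ in the morphisms $mb\circ\rho_{m}$ and $\rho_{m}$ of \eqref{eqg}. The gluing is then block diagonal, with identical blocks of $p$ summands. This gives the first assertion, and with it the surjectivity for $p\mid m$.

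Conversely, let $m\ge1$, and suppose that $x\in\H^{4m+1}(\Z,\mc K_{p})$ maps to $1$. We have $\H^{n}(\Z_{p},\mc P_{p})=0$ for $n\ge5$, so $x=\iota_{2m}(1)$ over $\Z_{p}$. Over $\Z[1/p]$, let $x'\in\H^{2}(\Z[1/p],\mu_{w})$ be the component of $x$ in the summand $A_{2m-1}$. By \eqref{eqg} we have $x'=mb$ over $\Q_{p}$, which has invariant $\pm m/w$. But $\Br\Z[1/p]$ has order $2$. Hence $w\mid2m$, that is, $p\mid m$.
\end{proof}

\begin{pg}[Proof of Theorem \ref{period}]
If $24\mid d$, apply Lemma \ref{edge}. Conversely, such a decomposition makes $\mc K[-d]$ a summand of $\mc K$, with $\mc H^{d+1}(\mc K)=\mc H^{1}(\mc K)=\Z/12$. Corollary \ref{fields} for $k=\overline\F_{2}$ shows that $d=4m$ for some $m$. The edge map in degree $d+1$ is surjective, so $6\mid m$ by Lemma \ref{edge}. \qed
\end{pg}

\begin{pg}[A spectral sequence]
Let $\mc Q:=[\Z/2\to\Gm\xrightarrow{24}\Gm]$ in degrees $-1,0,1$, where $1\mapsto-1$. Over $\Z[1/2]$ this is $\mu_{12}$. By Definition \ref{defK}, the truncations $\tau_{\le4m}$ and $\tau_{\le4m+1}$ filter $\mc K$ with graded pieces $\Z/12[-4m-1]$ and $\mc Q[-4m-3]$. For any $S$ we get a spectral sequence converging to $\H^{*}(S,\mc K)$, whose nonzero rows are
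\begin{equation}\label{eqss}
\mathrm E_{2}^{a,4m+1}=\H^{a}(S,\Z/12),\qquad\mathrm E_{2}^{a,4m+3}=\H^{a}(S,\mc Q)\qquad(m\ge0).
\end{equation}
\end{pg}

\begin{lemma}\label{table}
Over $\Z$ these groups vanish for $a<0$, and otherwise are as follows.
\[ \begin{array}{c|ccccc}
a&0&1&2&3&\ge4\\ \hline
\H^{a}(\Z,\Z/12)&\Z/12&0&0&\Z/2&\Z/2\\
\H^{a}(\Z,\mc Q)&0&\Z/2&0&\Z/12&\Z/2
\end{array} \]
Restriction to $\R$ is injective on each of them, except on $\H^{3}(\Z,\mc Q)$, where its kernel has order $6$.
\end{lemma}
\begin{proof}
By \cite[II.2.1]{ADT}, the groups $\H^{a}(\Z,\Gm)$ for $a=0,1,2,3$ are $\Z/2,0,0,\Q/\Z$, and for $a\ge4$ they agree with $\H^{a}(\R,\Gm)$. So for even $n$ the groups $\H^{a}(\Z,\bmu_{n})$ for $a=0,1,2,3$ are $\Z/2,\Z/2,0,\Z/n$, and restriction to $\R$ is bijective for $a\ne2,3$.

By Artin--Verdier duality \cite[II.3.1]{ADT}, the compactly supported group $\H^{a}_{c}(\Z,\Z/n)$ is dual to $\H^{3-a}(\Z,\bmu_{n})$. So it vanishes for $a\ge4$. For $a=2,3$ the boundary map $\H^{a-1}(\R,\Z/n)\to\H^{a}_{c}(\Z,\Z/n)$ is dual to restriction, hence bijective. It follows that $\H^{2}(\Z,\Z/n)=0$, and that $\H^{a}(\Z,\Z/n)\simeq\H^{a}(\R,\Z/n)$ for $a\ge3$. Since $\Spec\Z$ is simply connected, this gives the first row.

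The isomorphism $\H^{3}(\Z,\Z/2)\to\H^{3}(\R,\Z/2)$ factors through the group $\H^{3}(\Z,\bmu_{2})$ of order $2$, so all three groups are identified. Hence $\H^{3}(\Z,\Z/2)$ injects into $\H^{3}(\Z,\bmu_{24})$. The map $\H^{a}(\Z,\Z/2)\to\H^{a}(\Z,\bmu_{24})$ is bijective for $a=0$ and $a=4$, as one sees over $\R$. The triangle $\Z/2\to\bmu_{24}\to\mc Q$ now gives the second row, and the injectivity for $a\ne3$. Finally, the surjection $\H^{3}(\Z,\bmu_{24})\to\H^{3}(\Z,\bmu_{2})\simeq\H^{3}(\R,\mu_{2})$ factors through $\H^{3}(\Z,\mc Q)\to\H^{3}(\R,\mu_{12})=\Z/2$, so the latter map is nonzero.
\end{proof}

\begin{pg}[Proof of Theorem \ref{integers}]
We compare \eqref{eqss} over $\Z$ and over $\R$. Over $\R$ the complex $\mc K$ is the direct sum of its graded pieces, so all differentials vanish. By Lemma \ref{table} and induction on the page, a nonzero differential over $\Z$ must land in the subgroup of order $6$ of some $\mathrm E^{3,4m-1}$. The only candidates are
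\[ d_{3}\colon\mathrm E_{3}^{0,4m+1}=\Z/12\to\mathrm E_{3}^{3,4m-1}=\Z/12\qquad(m\ge1). \]
By Lemma \ref{edge}, the $p$-primary part of $d_{3}$ vanishes exactly when $p\mid m$. Hence the kernel and cokernel of $d_{3}$ are both cyclic of order $e_{m}$.

Thus $\H^{n}(\Z,\mc K)$ is $\Z/12,0,0$ for $n=1,2,3$. For $m\ge1$, the groups in degrees $4m+1$ and $4m+2$ each have one graded piece $\Z/e_{m}$, and all other nonzero graded pieces in degrees $n\ge4$ are $\Z/2$. For odd $n$ there are $(n-3)/2$ of the latter, one for each even $a$ with $4\le a\le n-1$.

To solve the extension problems, let $A$ be the $2$-primary part of $\H^{n}(\Z,\mc K)$, where $n\ge4$, and let $A'$ be its image in $\H^{n}(\R,\mc K)$. Comparing $\mathrm E_{\infty}$-terms shows that $A\to A'$ is injective, unless $n=4m+2$ with $4\mid e_{m}$, in which case its kernel has order at most $2$. The decomposition over $\R$ shows that $2A'=0$, unless $n=4m+1$ with $4\mid e_{m}$, in which case $2A'$ has order $2$. So $2A=0$ outside these two cases. In these two cases $2A$ has order at most $2$ and $A$ has a subquotient $\Z/4$, so $A$ is the sum of one $\Z/4$ and copies of $\Z/2$. Hence $\H^{n}(\Z,\mc K)$ is always isomorphic to the sum of its graded pieces.

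By Proposition \ref{affine}, the other summands in Theorem \ref{main} contribute $(\Q/\Z)^{\oplus\N}$ for $n=3$, contribute $(\Z/2)^{\oplus\N}$ for even $n\ge4$, and vanish for odd $n\ge5$. \qed
\end{pg}

\appendix
\section{The affine line over $\Z$}\label{app}

\begin{proposition}\label{affine}
We have $\H^{3}(\Z,\mc N)\simeq(\Q/\Z)^{\oplus\N}$ and $\H^{n}(\Z,\mc N)=0$ for $n\ne3$. Consequently $\NH^{3}(\Z,\mu_{2})\simeq(\Z/2)^{\oplus\N}$ and $\NH^{n}(\Z,\mu_{2})=0$ for $n\ne3$.
\end{proposition}
\begin{proof}
The vanishing is clear for $n\le1$. For $n=2$ it follows from $\Br\Z[t]\subset\Br\Q[t]=\Br\Q$. The higher groups are countable, and they are torsion because $\Z[t]$ is regular. Let $p$ now be any prime, and let $V^{n}\subset\H^{n}(\A^{1}_{\Z},\bmu_{p})$ be the kernel of restriction to the zero section. By the Kummer sequence and the structure of divisible groups, it suffices to show that $V^{3}$ is infinite and that $V^{n}=0$ for $n\ge4$.

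Let $R$ be $\Z$ or $\Z[\zeta_{p}]$. Let $v\colon\A^{1}_{R[1/p]}\to\A^{1}_{R}$ be the inclusion, and let $\mc D$ be the cone of $\bmu_{p}\to\mathbf Rv_{*}\mu_{p}$ on the small \'etale site. It is supported on $X_{0}:=\A^{1}_{\F_{p}}$. Its cohomology sheaves are $\Z/p$ in degree $1$ and $\mathbf R^{a}v_{*}\mu_{p}$ in degrees $a\ge2$. Homotopy invariance over $R[1/p]$ gives an exact sequence
\[ \H^{n-1}(R[1/p],\mu_{p})\to\H^{n-1}(X_{0},\mc D)\to\H^{n}(\A^{1}_{R},\bmu_{p})\to\H^{n}(R[1/p],\mu_{p}), \]
whose last map factors through the zero section. Take $R=\Z$ and $n=3$. The first group is finite, and the second contains the infinite group $\H^{1}(X_{0},\Z/p)$. Since $\H^{3}(\Z,\bmu_{p})$ is finite, $V^{3}$ is infinite.

For $n\ge4$ we may take $R=\Z[\zeta_{p}]$, whose degree is prime to $p$. It then suffices to show that $\H^{n-1}(X_{0},\mc D)=0$. By Bloch and Kato \cite[1.4.1]{BK}, applied to the completion of $R$ at $p$, the sheaf $\mathbf R^{a}v_{*}\mu_{p}\simeq\mathbf R^{a}v_{*}\mu_{p}^{\otimes a}$ has a finite filtration on $X_{0}$. Its graded pieces are $\Omega^{a}_{\log}\oplus\Omega^{a-1}_{\log}$ and $p-1$ copies of $\Omega^{a-1}$. So it vanishes for $a\ge3$. For $a=2$ its $\H^{1}$ vanishes, because $X_{0}$ is affine, $\Omega^{1}_{\log}=\Gm/p$, and $\Pic X_{0}=\Br X_{0}=0$. Since the affine $\F_{p}$-scheme $X_{0}$ has $p$-cohomological dimension at most $1$ \cite[X, 5.1]{SGA4}, the claim follows.
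\end{proof}

\end{document}
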